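# Young's superposition principle from the chain rule and Hahn–Banach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Young's superposition principle, in the form proved by Bernard, says that every transport measure on a complete Riemannian manifold is an average of generalized curves. We give a short intrinsic proof. A one-line inequality and the Hahn–Banach theorem show that any splitting of a time slice of a transport measure extends to a splitting of the whole measure. Extreme transport measures therefore have Dirac slices, and Choquet's theorem finishes the proof. No approximate solution or approximate curve is constructed, and the manifold is not embedded in a Euclidean space.

## 1. The theorem

Let $M$ be a complete Riemannian manifold without boundary and let $I=[0,1]$. Any other compact interval reduces to this one by rescaling time and velocities. Points of $I\times TM$ are written $(t,x,v)$. For $g$ in the space $\mathcal D=C_c^\infty((0,1)\times M)$, put
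$$
g_t=g(t,\cdot),\qquad Dg(t,x,v)=\partial_tg(t,x)+\partial_xg(t,x)\cdot v .
$$

A *transport measure* is a Borel probability measure $\eta$ on $I\times TM$, with time marginal $dt$ and $\int|v|\,d\eta<\infty$, such that
$$
\int Dg\,d\eta=0\qquad\text{for all }g\in\mathcal D. \tag{1}
$$
It is a *generalized curve* if its marginal on $I\times M$ is $dt\otimes\delta_{\gamma(t)}$ for a continuous curve $\gamma:I\to M$. Write $\mathcal T$ for the convex set of transport measures, $\operatorname{ext}\mathcal T$ for its set of extreme points, and $\mathcal G$ for the set of generalized curves.

Let $C_1$ be the space of continuous functions $f$ on $I\times TM$ with $f/(1+|v|)$ bounded. The three sets above carry the weakest topology that makes $\eta\mapsto\int f\,d\eta$ continuous for every $f\in C_1$. This is the Kantorovich–Rubinstein topology used in [B].

**Theorem.**

**(a)** *Every extreme point of $\mathcal T$ is a generalized curve.*

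**(b)** *For every $\eta\in\mathcal T$ there is a Borel probability measure $\nu$ on $\operatorname{ext}\mathcal T$, and hence on $\mathcal G$, such that*
$$
\int f\,d\eta=\int\Big(\int f\,d\Gamma\Big)\,d\nu(\Gamma)\qquad\text{for all }f\in L^1(\eta). \tag{2}
$$

With $\nu$ regarded as a measure on $\mathcal G$, part (b) is the main theorem of Bernard [B, Theorem 19 in the arXiv version], under the same hypotheses. Section 4 deduces its convex-hull form [B, Theorem 18].

## 2. Earlier proofs and what is new

The proofs I know in general dimension all pass through an approximation.

1. **Duality.** Bernard [B], following Young [Y], embeds $M$ isometrically as a closed subset of $\mathbb R^d$. He attaches a value function to a separating functional and mollifies it to obtain smooth Hamilton–Jacobi subsolutions. A tightness argument turns the resulting convex-hull statement into (2).

2. **Mollified flows.** This is the method of Smirnov [Sm] and of Ambrosio, Gigli and Savaré [AGS, Theorem 8.2.1]; see [AC] for merely integrable velocities. One mollifies the measure, solves the resulting ODE, and proves that its flow carries the mollified measure. One then proves tightness on path space and identifies the limiting curves. Formula (2) follows after embedding $M$ and attaching the conditional laws of $v$ to the curves. The simplest earlier proofs I know are of this kind. Streamlined versions for the stationary problem are given by Bianchi and Rios-Zertuche [BR] and by Rodríguez-Arenas and Wengenroth [RW].

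3. **Discretization.** Paolini and Stepanov [PS] use polyhedral approximation of currents, and [ST] relates their theorem to the continuity equation. The proofs of Echeverría's theorem [EK, Theorem 4.9.17] and of its controlled version [KS] use Hahn–Banach and a convexity inequality to build approximating Markov chains, and then pass to the limit.

The idea of using extreme points is also known. Following a remark of Smirnov, Bonicatto and Gusev [BG] carried it out for divergence-free measures in the plane, using stream functions and the fine structure of sets of finite perimeter. Bredies, Carioni, Fanzon and Romero [BCFR] identified the extreme points of the Benamou–Brenier ball in every dimension, but they used the superposition principle to do so.

**The new contribution is a direct proof of (a), through Lemma 2 below.** That lemma is an easy consequence of the superposition principle. The point is that it can be proved first, in a few lines. It is a feasibility argument of max-flow/min-cut type, and it uses Hahn–Banach in the manner of Strassen [St]. To my knowledge, the superposition principle has not been proved in this way before.

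The proof needs no embedding theorem, value function, regularized equation, ODE theory, or compactness theorem for curves. It does not even use that $\mathcal G$ is closed. Besides basic measure theory, Hahn–Banach and Banach–Alaoglu, it uses the following standard facts.

**Choquet's theorem** [Ph, §3]. *Let $K$ be a metrizable compact convex subset of a Hausdorff locally convex space, and let $k\in K$. There is a Borel probability measure $P$ on $K$, concentrated on a Borel set of extreme points, such that $h(k)=\int h\,dP$ for every continuous affine $h:K\to\mathbb R$.*

Its short proof is recalled in the appendix.

**Test functions on a complete manifold.**

- **(M1)** There are uniformly bounded $\chi_n\in C_c^\infty(M)$ with $\chi_n\to1$ pointwise and $\sup|d\chi_n|\to0$.
- **(M2)** $\operatorname{dist}(p,q)=\sup\{\varphi(p)-\varphi(q):\varphi\in C_c^\infty(M),\ |d\varphi|\le1\}$.

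Both follow from the functions $(r-\operatorname{dist}(p,\cdot))^+$. These have compact support by Hopf–Rinow, and so they are uniform limits of functions $\varphi\in C_c^\infty(M)$ with $|d\varphi|\le 1$ [GW]. If $M$ is disconnected, put $\operatorname{dist}=\infty$ between components, and in (M1) add up cutoffs on the first $n$ components.

## 3. The proof

Let $Z=(0,1)\times TM$. Call a positive Borel measure $\sigma$ on $Z$ a *solution* if $\int(1+|v|)\,d\sigma<\infty$ and $\sigma$ satisfies (1). Transport measures give no mass to the times $0$ and $1$, so they are solutions of mass one.

The first lemma is the usual integrated form of (1).

**Lemma 1 (slices).** *Every solution $\sigma$ of mass one is a transport measure. Write $\sigma=dt\otimes\sigma_t$, and let $\mu_t$ be the projection of $\sigma_t$ to $M$. There is a set $R\subset(0,1)$ of full measure such that, for all $\tau\in R$ and $g\in\mathcal D$,*
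$$
\int_{\{t<\tau\}}Dg\,d\sigma=\int_M g_\tau\,d\mu_\tau=-\int_{\{t>\tau\}}Dg\,d\sigma . \tag{3}
$$

*Proof.* Let $\alpha\in C_c^\infty(0,1)$. Testing (1) with $\alpha(t)\chi_n(x)$ and letting $n\to\infty$ gives $\int\alpha'(t)\,d\sigma=0$. So the time marginal of $\sigma$ is $dt$.

Testing (1) with $\alpha g$ shows that $t\mapsto\int g_t\,d\mu_t$, which vanishes near $0$, has the integrable weak derivative $t\mapsto\int Dg\,d\sigma_t$. This gives the first equality for almost every $\tau$. Both sides are continuous in $g$ for the norm $\sup(|g|+|\partial_tg|+|\partial_xg|)$, for which $\mathcal D$ is separable. Hence one null set serves for all $g$. The second equality follows from (1). ∎

The next lemma is the heart of the proof. It says that the mass lying in a set $B$ at time $\tau$ can be followed backward and forward in time inside $\sigma$.

**Lemma 2 (splitting).** *In the setting of Lemma 1, let $\tau\in R$ and let $B\subset M$ be a Borel set. There is a Borel function $\theta:Z\to[0,1]$ such that, for all $g\in\mathcal D$,*
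$$
\int_{\{t<\tau\}}\theta\,Dg\,d\sigma=\int_B g_\tau\,d\mu_\tau=-\int_{\{t>\tau\}}\theta\,Dg\,d\sigma . \tag{4}
$$
*In particular, $\theta\sigma$ and $(1-\theta)\sigma$ are solutions.*

*Proof.* Given $\varepsilon>0$, take a smooth $\beta:\mathbb R\to[0,\infty)$ with $\beta(0)=0$, $0\le\beta'\le1$ and $\beta(s)\ge s-\varepsilon$. For $g\in\mathcal D$ we have $\beta\circ g\in\mathcal D$, so (3) and the chain rule give
$$
\int_Bg_\tau\,d\mu_\tau-\varepsilon\ \le\ \int_M\beta(g_\tau)\,d\mu_\tau\ =\ \int_{\{t<\tau\}}\beta'(g)\,Dg\,d\sigma\ \le\ \int_{\{t<\tau\}}(Dg)^+\,d\sigma .
$$
On $L^1(\sigma|_{\{t<\tau\}})$ consider the sublinear functional $p(F)=\int_{\{t<\tau\}}F^+\,d\sigma$. Since $\varepsilon$ is arbitrary,
$$
\int_Bg_\tau\,d\mu_\tau\le p(Dg)\qquad\text{for all }g\in\mathcal D .
$$
Applied to $\pm g$, this shows that the left side vanishes whenever $Dg=0$ in this $L^1$ space. So $\ell(Dg)=\int_Bg_\tau\,d\mu_\tau$ is a well-defined linear functional on the subspace $\{Dg:g\in\mathcal D\}$, and $\ell\le p$ there.

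By Hahn–Banach, $\ell$ extends linearly to the whole space with $\ell\le p$. Thus $-p(-F)\le\ell(F)\le p(F)$ for all $F$. It follows that $\ell$ is integration against an $L^\infty$ function $\theta$ with $0\le\theta\le1$. This defines $\theta$ on $\{t<\tau\}$ and proves the first equality.

The same argument with $-D$ in place of $D$ defines $\theta$ on $\{t>\tau\}$ and proves the second equality. The set $\{t=\tau\}$ is $\sigma$-null. ∎

**Proof of (a).** Let $\sigma\in\operatorname{ext}\mathcal T$. Fix $\tau\in R$ and a Borel set $B\subset M$, take $\theta$ from Lemma 2, and put $c=\int\theta\,d\sigma$. Then $\theta=c$ almost everywhere. This is clear if $c$ is $0$ or $1$. Otherwise it follows from extremality, because
$$
\sigma=c\,\frac{\theta\sigma}{c}+(1-c)\,\frac{(1-\theta)\sigma}{1-c}
$$
and both fractions belong to $\mathcal T$ by Lemma 1.

Comparing (3) and (4) now gives $\mu_\tau|_B=c\,\mu_\tau$. Evaluating on $M$ and on $B$ gives $\mu_\tau(B)=c=c^2$. So $\mu_\tau$ takes only the values $0$ and $1$, and is a Dirac mass $\delta_{\gamma(\tau)}$.

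Let $s<\tau$ belong to $R$ and let $\varphi\in C_c^\infty(M)$. Apply (3) at both times to a test function equal to $\varphi(x)$ on $[s,\tau]\times M$. This gives
$$
\varphi(\gamma(\tau))-\varphi(\gamma(s))=\int_s^\tau\!\!\int d\varphi\cdot v\;d\sigma_t\,dt . \tag{5}
$$
By (M2), $\operatorname{dist}(\gamma(s),\gamma(\tau))\le\int_s^\tau m(t)\,dt$, where $m(t)=\int|v|\,d\sigma_t$ is integrable. Since $R$ is dense and $M$ is complete, $\gamma$ extends to an absolutely continuous curve on $I$. Hence $\sigma\in\mathcal G$. ∎

**Proof of (b).** The set $\mathcal T$ need not be compact, so we apply Choquet's theorem to a compact "cap" of the cone of solutions, a standard device [Ph].

There is a continuous $A:Z\to(0,\infty)$ such that
$$
\int A\,d\eta=1\qquad\text{and}\qquad \frac{1+|v|}{A}\in C_0(Z).
$$
Indeed, take $\zeta_n\in C_c(Z;[0,1])$ which, on any given compact set, equal $1$ for large $n$. After passing to a subsequence, $\int(1+|v|)(1-\zeta_n)\,d\eta\le2^{-n}$. Let $A$ be the appropriate multiple of $(1+|v|)\big(1+\sum_n(1-\zeta_n)\big)$.

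Let $K$ be the convex set of solutions $\sigma$ with $\int A\,d\sigma\le1$. It contains $\eta$. For every $f\in C_1$, and in particular for $f=Dg$, we have $f/A\in C_0(Z)$. So $\sigma\mapsto A\sigma$ identifies $K$ with a weak\* closed subset of the unit ball of $C_0(Z)^*$, namely the positive measures in the ball that annihilate every $Dg/A$. In this topology $K$ is compact and metrizable, and $\sigma\mapsto\int f\,d\sigma$ is continuous for $f\in C_1$. Choquet's theorem gives a probability measure $P$ on $\operatorname{ext}K$ with
$$
\int f\,d\eta=\int\Big(\int f\,d\sigma\Big)\,dP(\sigma)\qquad\text{for all }f\in C_1. \tag{6}
$$

If $\sigma\in\operatorname{ext}K$ is nonzero, then $\Gamma_\sigma=\sigma/\sigma(Z)$ is extreme in $\mathcal T$. To see this, suppose that $\Gamma_\sigma=\frac12(\Gamma_1+\Gamma_2)$ with $\Gamma_i\in\mathcal T$, and put $a_i=\int A\,d\Gamma_i\in(0,\infty)$. Then $\sigma$ is a convex combination of the points $\Gamma_1/a_1$, $\Gamma_2/a_2$ and $0$ of $K$, with positive weights $\sigma(Z)a_i/2$ on the first two. Hence $\Gamma_1/a_1=\sigma=\Gamma_2/a_2$, and so $\Gamma_1=\Gamma_2$.

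Let $\nu$ be the image of the measure $\sigma(Z)\,dP(\sigma)$ under the continuous map $\sigma\mapsto\Gamma_\sigma$ from $\operatorname{ext}K\setminus\{0\}$ to $\operatorname{ext}\mathcal T$. Then (6) is exactly (2) for $f\in C_1$. Taking $f=1$ shows that $\nu$ is a probability measure.

The monotone class theorem extends (2), together with the Borel measurability of $\Gamma\mapsto\int f\,d\Gamma$, to all Borel $f\ge0$. In particular, an $\eta$-null set is $\Gamma$-null for $\nu$-almost every $\Gamma$. Writing $f=f^+-f^-$ gives (2) for all $f\in L^1(\eta)$. ∎

This completes the proof of the theorem.

## 4. The other two forms of the principle

For completeness we deduce the two companion statements in [B]. Both deductions use standard arguments.

**Corollary 1 (Ambrosio–Gigli–Savaré).** *Let $V$ be a time-dependent Borel vector field on $M$. Let $\mu$ be a probability measure on $(0,1)\times M$ with $\int|V|\,d\mu<\infty$ and $\partial_t\mu+\operatorname{div}(V\mu)=0$. Then $\mu$ is an average of measures $dt\otimes\delta_{\gamma(t)}$, where the curves $\gamma$ are absolutely continuous solutions of $\dot\gamma=V(t,\gamma)$.*

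*Proof.* Apply the theorem to the lift $\eta$ of $\mu$ to the graph of $V$. By (2), $\nu$-almost every $\Gamma$ is concentrated on this graph. For such a $\Gamma$, identity (5) says that $\dot\gamma(t)=V(t,\gamma(t))$ almost everywhere. ∎

**Corollary 2 (convex-hull form).** *For $M=\mathbb R^d$, the set $\mathcal T$ is the closed convex hull of the measures $dt\otimes\delta_{(\gamma(t),\dot\gamma(t))}$, with $\gamma$ absolutely continuous.*

*Proof.* The set $\mathcal T$ is closed and convex, and it contains these measures. Suppose that $f\in C_1$ satisfies $\int_0^1f(t,\gamma,\dot\gamma)\,dt\ge c$ for all absolutely continuous $\gamma$. By the separation theorem and (2), it suffices to show that $\int f\,d\Gamma\ge c$ for each $\Gamma\in\operatorname{ext}\mathcal T$. We use the classical chattering construction.

Let $\gamma$ be the curve under $\Gamma$. Every probability kernel with values in $\mathbb R^d$ is the law of a jointly Borel function of its parameter and a uniform random variable [K, Lemma 3.22]. So there is a Borel function $W(t,\omega)$, $1$-periodic in $\omega$, such that $\Gamma$ is the image of Lebesgue measure on $[0,1]^2$ under
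$$
(t,\omega)\mapsto(t,\gamma(t),W(t,\omega)).
$$
Then $W\in L^1([0,1]^2)$, and (5) gives $\dot\gamma(t)=\overline W(t):=\int_0^1W(t,\omega)\,d\omega$. For almost every $\omega$, define the absolutely continuous curve
$$
\gamma_{n,\omega}(t)=\gamma(0)+\int_0^tW(s,ns+\omega)\,ds .
$$
The quantity
$$
\int_0^1\sup_t|\gamma_{n,\omega}(t)-\gamma(t)|\,d\omega=\int_0^1\sup_t\Big|\int_0^t\big(W(s,ns+\omega)-\overline W(s)\big)\,ds\Big|\,d\omega
$$
is a seminorm in $W$, bounded by $2\|W\|_{L^1}$. It tends to $0$ for trigonometric polynomials $W$ by direct integration, and hence for every $W\in L^1$ by density.

Now average the hypothesis on $f$ over the curves $\gamma_{n,\omega}$ and, for each $t$, replace $\omega$ by $\omega-nt$. We obtain
$$
c\le\iint f\big(t,\gamma_{n,\omega-nt}(t),W(t,\omega)\big)\,d\omega\,dt\ \longrightarrow\ \iint f\big(t,\gamma(t),W(t,\omega)\big)\,d\omega\,dt=\int f\,d\Gamma .
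$$
The limit holds because the integrands converge in measure and are dominated by a multiple of $1+|W|$. ∎

## Appendix. Proof of Choquet's theorem

This is Bonsall's argument, as presented in [Ph, §3]. It is included to show that no difficulty has been moved into the citation.

Choose continuous affine functions $h_n:K\to[-1,1]$ that separate points. Then $q=\sum2^{-n}h_n^2$ is continuous and strictly convex. For $u\in C(K)$, let $\bar u$ be the pointwise infimum of the continuous affine functions $h\ge u$. It is bounded and upper semicontinuous.

The map $u\mapsto\bar u(k)$ is sublinear. By Hahn–Banach there is a linear functional $P$ on $C(K)$ with $P(u)\le\bar u(k)$ for all $u$ and $P(q)=\bar q(k)$. Then $P(u)\le0$ for $u\le0$, and $P(h)=h(k)$ for continuous affine $h$. So $P$ is a probability measure with barycenter $k$.

Every continuous affine $h\ge q$ satisfies $\int\bar q\,dP\le\int h\,dP=h(k)$. Hence $\int\bar q\,dP\le\bar q(k)=\int q\,dP$. Since $q\le\bar q$, the measure $P$ is concentrated on the Borel set $\{q=\bar q\}$. This set consists of extreme points, because $x=\frac12(y+z)$ with $y\ne z$ implies $q(x)<\frac12(q(y)+q(z))\le\bar q(x)$. ∎
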